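\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}

\title{Sharp thresholds for maximum likelihood in\\ stochastic blockmodels with many classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when unrestricted maximum likelihood recovers the classes of a stochastic blockmodel with $N$ nodes, $K$ classes of comparable size, and an arbitrary unknown matrix of edge probabilities. Let $\Delta$ be the least squared Hellinger separation between the connection profiles of two classes. When $K\to\infty$ and $K^2=o(N\log N)$, the fraction of misclassified nodes vanishes above the threshold $\Delta=2\log K$ and is then at most $Ke^{-\{1-o(1)\}\Delta}$, and no node is misclassified above $\Delta=\log(NK)$. No estimator improves either threshold or the exponent in the worst case. For larger $K=o(N)$, maximum likelihood requires a separation of exact order $K^2/N$. We also show that, when $K^2=o(N\log N)$ and edge and non-edge probabilities have bounded ratios, maximum likelihood attains the exact recovery threshold of each individual model sequence.
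\end{abstract}

\section{Introduction}

A network is often summarized by sorting its nodes into groups that connect in the same way. The stochastic blockmodel of Holland et al.\ (1983) turns this into a statistical problem: each of $N$ nodes has one of $K$ hidden labels, and the labels determine the edge probabilities. Larger networks tend to have more groups, so it is natural to let $K$ grow with $N$. Following the fixed-$K$ analysis of Bickel \& Chen (2009), Choi et al.\ (2012) proved that maximum likelihood misclassifies a vanishing fraction of nodes if $K=\cO(N^{1/2})$, the average degree grows faster than $(\log N)^{3+\delta}$, and the classes are suitably distinct.

Here we replace these sufficient conditions by sharp ones, for the same estimator. They involve a single measure $\Delta$ of the separation between classes. For classes of comparable size, with $K\to\infty$ and $K^2=o(N\log N)$, the worst-case threshold for a vanishing error fraction is $2\log K$, and that for recovering every label is $\log(NK)$. We assume nothing about degrees, rank or assortativity, and edge probabilities may equal zero or one.

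For fixed $K$, the threshold for exact recovery was found by Abbe et al.\ (2016), Mossel et al.\ (2016) and Abbe \& Sandon (2015). Cerqueira \& Leonardi (2023) showed that maximum likelihood, restricted to classes of linear size, attains it when the probability matrix is a multiple of a fixed positive matrix. Efficient methods with optimal error rates are also known for fixed $K$ (Liu et al., 2026; Zhou, 2026).

For growing $K$, the closest result is that of Zhang \& Zhou (2016); see also Gao et al.\ (2017). For assortative models they obtain, in essentially our notation, the minimax error fraction $e^{-\{1+o(1)\}\Delta}$ provided that $\Delta/\log K\to\infty$. This locates the exact recovery threshold when $K=N^{o(1)}$. For polynomially many classes, Chen \& Xu (2016) determine it up to constant factors in the planted partition model, and Chin et al.\ (2025) study partial recovery there. The constant $2$ appears for planted colouring with large fixed $K$ in Banks et al.\ (2016). To our knowledge, sharp thresholds for general blockmodels with polynomially many classes were not previously known for any estimator.

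Our proofs use the node pairing of Choi et al.\ (2012), Hellinger bounds over discretized models in the manner of Barron \& Cover (1991), and the truncated likelihood ratios of Huber (1965). The central step compares maximum likelihood with a procedure that knows the parameters. It is motivated by universal decoding in information theory (Csisz\'ar \& K\"orner, 1981; Feder \& Lapidoth, 1998).

\section{Statement of results}

\subsection{Problem formulation and definitions}

Let $K\ge2$, $\bar z\in\{1,\ldots,K\}^N$, and let $\theta\in[0,1]^{K\times K}$ be symmetric. We observe independent variables $A_{ij}\sim\operatorname{Bernoulli}(P_{ij})$ for $i<j$, where $P_{ij}=\theta_{\bar z_i\bar z_j}$. The profile log-likelihood of an assignment $z$ is
\[
L(A;z)=\sup_{\theta'}\sum_{i<j}\bigl\{A_{ij}\log\theta'_{z_iz_j}+(1-A_{ij})\log(1-\theta'_{z_iz_j})\bigr\},
\]
the supremum being over symmetric $\theta'\in[0,1]^{K\times K}$. The estimator $\hat z$ maximizes $L(A;z)$ over all $K^N$ assignments. In upper bounds we break ties in favour of the largest error, so that they apply to every maximizer.

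Let $N_a$ be the size of true class $a$, and put $s=N/K$. We call $\bar z$ \emph{$\beta$-balanced} if $s/\beta\le N_a\le\beta s$ for all $a$. Identify $p\in[0,1]$ with the distribution $p(1)=p$, $p(0)=1-p$. Write $D(p\,\|\,q)$ for the Kullback--Leibler divergence and
\[
h^2(p,q)=1-\sum_{v=0}^1\{p(v)q(v)\}^{1/2}
\]
for the squared Hellinger distance. The \emph{separation} of the model is
\begin{equation}\label{eq:Delta}
\Delta=\min_{a\ne b}\sum_{c=1}^K N_c\,h^2(\theta_{ac},\theta_{bc}).
\end{equation}
For equal classes with small within- and between-class probabilities $p$ and $q$, we have $\Delta\sim s(p^{1/2}-q^{1/2})^2$.

Let $|z-w|$ denote Hamming distance, and let $d(z,w)$ be its minimum over permutations of the labels of $z$. As in Choi et al.\ (2012), let $N_{\rm e}(z)$ count the nodes that lie outside the most frequent true class within their class under $z$. Then $N_{\rm e}(z)\le d(z,\bar z)$, and the two have the same order for balanced $\bar z$, by Lemma~\ref{lem:pair} in the Appendix. An estimator $\tilde z$ is \emph{weakly consistent} if $d(\tilde z,\bar z)=o_P(N)$, and \emph{exact} if $\pr\{d(\tilde z,\bar z)=0\}\to1$.

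\subsection{Fitting a blockmodel with arbitrary class sizes}

Our first result is a finite-sample bound with no side conditions.

\begin{theorem}\label{thm:finite}
For every $K$-class blockmodel and every $x>0$, with probability at least $1-e^{-x}$,
\[
(\Delta-2)\,N_{\rm e}(\hat z)\le16\,(N\log K+6K^2+x).
\]
\end{theorem}

The term $N\log K+K^2$ is familiar from the estimation of $P$ by least squares (Gao et al., 2015) and by restricted maximum likelihood (Gaucher \& Klopp, 2021).

Theorem~\ref{thm:finite} already contains the consistency theorem of Choi et al.\ (2012). With $M=\sum_{i<j}P_{ij}$, they assume that $\min_aN_a=\Omega(N/K)$ and that any two rows of $\theta$ have corresponding entries $p,q$ with $D\{p\,\|\,(p+q)/2\}+D\{q\,\|\,(p+q)/2\}=\Omega(MK/N^2)$. Bounding each divergence by the $\chi^2$ divergence shows that this sum is at most $4h^2(p,q)$, so $\Delta=\Omega(M/N)$. Thus $N_{\rm e}(\hat z)=o_P(N)$ as soon as the average degree grows faster than $\log K+K^2/N$.

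\subsection{Fitting a blockmodel with balanced classes}

For classes of comparable size the error is exponentially small in $\Delta$. This is our main result.

\begin{theorem}\label{thm:main}
For each $\beta\ge1$ and $\epsilon\in(0,1)$ there are constants $C,c>0$ with the following property. If $\bar z$ is $\beta$-balanced and
\begin{equation}\label{eq:cond}
\Delta\ge(2+\epsilon)\log K,\qquad \Delta\ge C(1+K^2/N),
\end{equation}
then, for every integer $m\ge NKe^{-(1-\epsilon)\Delta}$,
\[
\pr\{d(\hat z,\bar z)\ge m\}\le e^{-cm\Delta}.
\]
\end{theorem}

Suppose that $K^2=o(N\log N)$ and $\Delta\to\infty$. The second condition in \eqref{eq:cond} then eventually follows from the first, because either $K^2\le N$ or $\Delta\ge\log N$. Hence, for any fixed $\epsilon>0$,
\begin{align*}
\Delta\ge(2+\epsilon)\log K\quad&\Longrightarrow\quad \pr\bigl[d(\hat z,\bar z)/N\le Ke^{-\{1-o(1)\}\Delta}\bigr]\to1,\\
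\Delta\ge(1+\epsilon)\log(NK)\quad&\Longrightarrow\quad \hat z\text{ is exact}.
\end{align*}
In particular, for balanced classes the assumptions of Choi et al.\ (2012) imply that, with probability tending to one, no node is misclassified.

The proof must overcome two difficulties. First, refitting $\theta$ changes the log-likelihood by an amount of order $K^2$, which can far exceed the cost of a few wrong labels. We show that, for an assignment with $m$ errors, this effect cancels up to a small multiple of its Hellinger distance from the truth. Second, a fitted model need not have separated rows, and a direct union bound then loses constant factors. We instead hide a small random fraction of the node pairs. The visible pairs nearly determine $\bar z$ when $\theta$ is known, which offsets the number of competing assignments; the hidden pairs then supply an exponentially small factor.

\subsection{Comparing the fitted blockmodel with an oracle}

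Particular models can be easier than their separation suggests, and maximum likelihood adapts to them. Let the labels $\bar z_i$ be independent with $\pr(\bar z_i=a)=\pi_a$, and define $\Delta_\pi$ by replacing $N_c$ with $N\pi_c$ in \eqref{eq:Delta}. An \emph{$\eta$-oracle} is any estimator that knows $\theta$ and $(\pi_a)$ and observes each node pair independently with probability $1-\eta$.

\begin{theorem}\label{thm:oracle}
Fix $\beta\ge1$ and $\eta\in(0,1)$. Suppose that $K^2=o(N\log N)$ and $1/\beta\le K\pi_a\le\beta$ for all $a$.

\emph{(i)} If $\Delta_\pi\to\infty$, $\Delta_\pi=\Omega(\log K)$, and some $\eta$-oracle is weakly consistent, then so is $\hat z$.

\emph{(ii)} If $0<\theta_{ab}(v)\le\beta\,\theta_{a'b'}(v)$ for all $a,b,a',b'$ and $v\in\{0,1\}$, and some $\eta$-oracle is exact, then so is $\hat z$.
\end{theorem}

Since $\eta$ is arbitrary, not knowing the parameters costs less than any fixed fraction of the data. For fixed $K$ and $\theta=S(\log N)/N$ with $S$ positive, treating hidden pairs as non-edges multiplies $S$ by $1-\eta$. Part (ii) therefore shows that $\hat z$ attains the threshold of Abbe \& Sandon (2015), as in Cerqueira \& Leonardi (2023), with no restriction on fitted class sizes.

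\section{Necessity of the conditions}

We now examine each condition of Theorem~\ref{thm:main}. Let $\cM(\Delta)$ be the set of $2$-balanced $K$-class blockmodels with separation at least $\Delta$.

\begin{theorem}\label{thm:lower}
There is an absolute constant $c>0$ such that the following hold for each fixed $\epsilon\in(0,1)$.

\emph{(i)} If $K\to\infty$, $K^2=\cO(N\log N)$ and $\Delta\le(2-\epsilon)\log K$, then no estimator is weakly consistent uniformly over $\cM(\Delta)$.

\emph{(ii)} If $K^2=\cO(N\log N)$, $\log K\le\Delta\to\infty$ and $m=NKe^{-(1+\epsilon)\Delta}\ge1$, then every estimator $\tilde z$ satisfies $\sup_{\cM(\Delta)}\pr\{d(\tilde z,\bar z)\ge m\}\to1$.

\emph{(iii)} If $K^2/(N\log N)\to\infty$, $K=o(N)$ and $\Delta\le cK^2/N$, then for some sequence of models in $\cM(\Delta)$, with probability tending to one, every maximizer $\hat z$ has $d(\hat z,\bar z)\ge cN$.

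\emph{(iv)} If $K\to\infty$, $K=o(N)$ and $\Delta\le cK\{(\log K)/N\}^{1/2}$, then no estimator is weakly consistent uniformly over $\cM(\Delta)$.
\end{theorem}

Parts (i) and (ii) show that both thresholds and the error exponent are optimal. Parts (i) and (iii), with Theorem~\ref{thm:main}, show that maximum likelihood needs a separation of exact order $\log K+K^2/N$ whenever $K\to\infty$ and $K=o(N)$. This supports the use of restricted fits for very large $K$, as in Rohe et al.\ (2014). Part (iv), which has a Gaussian mixture analogue (Even et al., 2024), shows that no estimator retains a logarithmic threshold once $K^2/(N\log N)\to\infty$.

We leave open the best threshold for other estimators in that last range, and whether the ratio condition in Theorem~\ref{thm:oracle}(ii) can be removed. We make no claim about efficient computation of $\hat z$.

\appendix
\section*{Appendix}

\subsection*{Proof of Theorem~\ref{thm:finite}}

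We index unordered node pairs by $\ell$. A \emph{block} of $z$ is the set of pairs with given labels $\{a,b\}$. For arrays of probabilities, put $Q(A)=\prod_\ell Q_\ell(A_\ell)$ and $H(P,Q)=\sum_\ell h^2(P_\ell,Q_\ell)$. Recall that $h$ is a metric, that $h^2$ is jointly convex, and that $2h^2\le D\le\chi^2$.

For a set $S$ of pairs, let $\hat q_S$ and $\bar q_S$ be the averages of $A_\ell$ and $P_\ell$ over $S$, and let $f(S)=\max_q\sum_{\ell\in S}\log q(A_\ell)$. Thus $L(A;z)$ is the sum of $f$ over the blocks of $z$. Theorem~1 of Hoeffding (1963) gives $\pr\{|S|D(\hat q_S\,\|\,\bar q_S)\ge x\}\le2e^{-x}$, and so
\begin{equation}\label{eq:hoeff}
E\exp\{|S|D(\hat q_S\,\|\,\bar q_S)/2\}\le3 .
\end{equation}

\begin{lemma}\label{lem:grid}
For each $n\ge1$ there is a finite set $\cG_n\subset(0,1)$ such that $\min_{q\in\cG_n}D(p\,\|\,q)\le6/n$ for all $p$, and such that, for all $p_1,\ldots,p_k$ and $\gamma>0$,
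\[
\sum_{q\in\cG_n}\exp\Bigl\{-\gamma\sum_{i=1}^kh^2(p_i,q)\Bigr\}\le1+8\Bigl(\frac{n}{\gamma k}\Bigr)^{1/2}.
\]
\end{lemma}

\begin{lemma}\label{lem:pair}
If $Q$ is constant on the blocks of $z$, then $H(P,Q)\ge(\Delta-2)N_{\rm e}(z)/8$. If $\bar z$ is $\beta$-balanced, then $d(z,\bar z)\le(1+\beta^2)N_{\rm e}(z)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Consider all pairs $(z,Q)$ such that $Q$ takes a constant value from $\cG_{|B|}$ on each nonempty block $B$ of $z$. Since $E\{Q(A)/P(A)\}^{1/2}\le e^{-H(P,Q)}$, Lemma~\ref{lem:grid} gives
\[
E\sum_{(z,Q)}\{Q(A)/P(A)\}^{1/2}e^{H(P,Q)/2}\le K^N13^{K^2}.
\]
It also gives a pair $(\hat z,Q)$ with $\log Q(A)\ge L(A;\hat z)-6K^2\ge\log P(A)-6K^2$. By Markov's inequality, this pair has $H(P,Q)/2\le N\log K+6K^2+x$ with probability at least $1-e^{-x}$. Now apply Lemma~\ref{lem:pair}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:grid}]
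Let $n'=\lceil n^{1/2}\rceil$, and take the points $q_j=\sin^2\phi_j$, where $\phi_j=(2j-1)\pi/(4n')$ for $j=1,\ldots,n'$. If $p=\sin^2\phi$ with $\phi\in[0,\pi/2]$, the nearest $\phi_j$ satisfies $\sin\phi\le2\sin\phi_j$ and $\cos\phi\le2\cos\phi_j$. Hence
\[
D(p\,\|\,q_j)\le\chi^2(p\,\|\,q_j)\le18h^2(p,q_j)\le9(\phi-\phi_j)^2\le6/n.
\]
Next, $h^2(q_j,q_{j'})=1-\cos(\phi_j-\phi_{j'})\ge(j-j')^2/(4n)$. If $j'$ minimizes $\sum_ih^2(p_i,q_{j'})$, the triangle inequality gives $\sum_ih^2(p_i,q_j)\ge kh^2(q_j,q_{j'})/4\ge k(j-j')^2/(16n)$. Comparing the resulting sum with a Gaussian integral completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pair}]
Following Choi et al.\ (2012), take a maximal family of disjoint pairs $(i,i')$ with $z_i=z_{i'}$ and $\bar z_i\ne\bar z_{i'}$. The unpaired nodes of each fitted class share a true label, so there are at least $N_{\rm e}(z)/2$ pairs. For each of them, $Q_{ij}=Q_{i'j}$ implies
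\[
\sum_{j\ne i,i'}\{h^2(P_{ij},Q_{ij})+h^2(P_{i'j},Q_{i'j})\}\ge(\Delta-2)/2.
\]
Each term of $H(P,Q)$ is used at most twice, which proves the first claim.

For the second, map each fitted label to its most frequent true label, arbitrarily for empty classes. If $k$ true labels are missed, then $N_{\rm e}(z)\ge ks/\beta$, and at most $k$ true labels are hit more than once. A permutation that agrees with this map on the labels hit once makes at most $N_{\rm e}(z)+k\beta s$ errors.
\end{proof}

\subsection*{Proofs of Theorems~\ref{thm:main} and~\ref{thm:oracle}}

Put $\kappa=1+K^2/N$. In this subsection $\Delta$ may be any lower bound on the separation, and $o(\cdot)$ refers to the limit $\Delta/\kappa\to\infty$, uniformly in the model and in $m$. Implied constants may depend on parameters that have been fixed. Since $\Delta\le N$, we have $s^2\ge\Delta/\kappa\to\infty$. Fix $\beta,b_0\ge1$, and let $1\le m\le N$ satisfy
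\begin{equation}\label{eq:b0}
\log(eNK/m)\le b_0\Delta .
\end{equation}
At most $(eNK/m)^m\le e^{b_0m\Delta}$ assignments lie at Hamming distance $m$ from a given one.

Let the true assignment be a $\beta$-balanced $w$, and fix $0<\delta\le1/(2\beta)$. Consider $z$ with $|z-w|=d(z,w)=m$. Let $m_a$ be the size of the symmetric difference of $z^{-1}(a)$ and $w^{-1}(a)$, so that $\sum_am_a=2m$. Call label $a$ \emph{heavy} if $m_a>\delta s$ or $m\ge\delta N$, and \emph{light} otherwise. The set $J$ of heavy labels satisfies $|J|\le2m/(\delta s)$. A block is light if both its labels are light, and heavy otherwise. There are at most $K|J|=\cO(m\kappa)$ heavy blocks.

For a light block $B$ with labels $\{a,b\}$, let $B^0$, $B^+$ and $B^-$ be the sets of pairs having these labels under both assignments, under $z$ only, and under $w$ only. A light class keeps at least $s/(2\beta)$ of its nodes and has at most $2\beta s$ nodes under $z$. Therefore, with $C_\beta$ depending only on $\beta$,
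\begin{equation}\label{eq:rho}
\rho_B=\frac{|B^+|+|B^-|}{|B^0|}\le C_\beta\frac{m_a+m_b}{s}\le2C_\beta\delta,\qquad\sum_B\rho_B=\cO(m\kappa).
\end{equation}
For a heavy block, let $n_B$ be its size under $z$ if both labels are heavy, and let $n_B=|z^{-1}(a)|\lceil2\beta s\rceil$ if only $a$ is heavy. In either case $n_B$ is at least the size of the block.

A \emph{candidate} is a pair $(z,\theta')$, with $z$ as above, such that $\theta'=\theta$ on light blocks and $\theta'_B\in\cG_{n_B}$ on heavy blocks; here $\cG_0=\{1/2\}$. Put $Q_{ij}=\theta'_{z_iz_j}$. Order the pairs so that those in the sets $B^0$ come first. For $\ell\in B^+$, let $S_\ell$ consist of $B^0$ and the earlier pairs of $B^+$, and use Laplace's rule of succession to define
\[
r_\ell=(|S_\ell|\hat q_{S_\ell}+1)/(|S_\ell|+2).
\]
For all other pairs let $r_\ell=Q_\ell$. Each $r_\ell$ depends only on earlier entries of $A$. Define
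\[
X_\ell=\log\frac{r_\ell(A_\ell)}{P_\ell(A_\ell)},\qquad X=\sum_\ell X_\ell,\qquad U=H(r,Q),\qquad H=H(P,Q).
\]
For $\Delta\ge4$, Lemma~\ref{lem:pair} gives $H\ge c_0m\Delta$ with $c_0=1/\{16(1+\beta^2)\}$. Also,
\begin{equation}\label{eq:half}
E\bigl[\exp\{X_\ell/2+h^2(P_\ell,r_\ell)\}\mid\text{earlier entries}\bigr]\le1 .
\end{equation}
The first lemma removes the effect of refitting the light blocks.

\begin{lemma}\label{lem:refit}
Fix $\gamma\in(0,1)$, and then any sufficiently small $\delta$. If $\Delta/\kappa$ is large enough, then outside an event of probability $2e^{-m\Delta}$, the equality $d(\hat z,w)=m$ implies that some candidate satisfies
\begin{equation}\label{eq:good}
X\ge-\gamma H,\qquad U\le\gamma H .
\end{equation}
\end{lemma}

The second lemma makes the comparison with known parameters. Fix an integer $R\ge2$, and give each pair an independent uniform colour in $\{1,\ldots,R\}$. The mask $\xi^j$ hides colour $j$: thus $\xi^j_\ell=0$ if $\ell$ has that colour, and $\xi^j_\ell=1$ otherwise. Let $\mu$ be a distribution on a set $\cW$ of $\beta$-balanced assignments, each having separation at least $\Delta$ under $\theta$, and put
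\[
\Gamma=\sum_z\ \max_{w:|w-z|\le m}\mu(w)\ \ge1 .
\]
A \emph{decoder} is a family of nonnegative functions $W_w(A,\xi)$, indexed by $w\in\cW$, that use only the entries with $\xi_\ell=1$ and satisfy the following conditions for a fixed $\tau>0$.

\smallskip
(D1) For every $z$, we have $\sum_{w:|w-z|\le m}W_w\le1$.

(D2) Each $W_w$ is positive, and changing one entry of $A$ changes $\log W_w$ by at most $\tau$.

\begin{lemma}\label{lem:transfer}
Let $\bar z\sim\mu$ and $c_1=c_0/(24R)$. If $\Delta/\kappa$ is large enough, then for every decoder,
\[
\pr\Bigl\{d(\hat z,\bar z)=m,\ \min_jW_{\bar z}(A,\xi^j)\ge e^{-c_1m\Delta}\Bigr\}\le\Gamma e^{-c_1m\Delta}.
\]
Condition \emph{(D2)} may be omitted if $m/N$ is at least a fixed positive constant.
\end{lemma}

The third lemma is the source of the constant $2$. Write $P^w_{ij}=\theta_{w_iw_j}$.

\begin{lemma}\label{lem:count}
In the setting of Theorem~\ref{thm:main}, let $\alpha=\epsilon/6$, and let $\cW$ be the set of assignments with class sizes $N_1,\ldots,N_K$. For $w\in\cW$ and $m\ge NKe^{-(1-\epsilon)\Delta}$,
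\[
\sum_{w'\in\cW:\,|w'-w|\le2m}e^{-(1-\alpha)H(P^w,P^{w'})}\le\exp\{\cO(m+K+ms^{-1}\log K)\}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It suffices to show that $\pr\{d(\hat z,\bar z)=m\}\le e^{-\Omega(m\Delta)}$ for each $m$ in the stated range, and then to sum over $m$. In this range $\log(eNK/m)\le1+(1-\epsilon)\Delta$, so \eqref{eq:b0} holds with $b_0=1$.

Choose $\gamma$ and then $\delta$ in Lemma~\ref{lem:refit} so small that $\{(1-\gamma^{1/2})^2-\gamma/2\}(1-\beta\delta)\ge1-\epsilon/2$. Suppose first that $m\le\delta s$. All labels are light, so each $z$ gives one candidate. The pairs with exactly one mislabelled node give $H\ge(1-\beta\delta)m\Delta$. Since $H(P,r)^{1/2}\ge H^{1/2}-U^{1/2}$, the event \eqref{eq:good} implies $X/2+H(P,r)\ge(1-\epsilon/2)m\Delta$. By \eqref{eq:half} and a union bound,
\[
\pr\{d(\hat z,\bar z)=m\}\le2e^{-m\Delta}+e^{m-\epsilon m\Delta/2}.
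\]

Now suppose that $m>\delta s$, so that $K=\cO(m\kappa)=o(m\Delta)$. The law of $d(\hat z,\bar z)$ depends on $\bar z$ only through its class sizes. We may therefore take $\mu$ uniform on the set $\cW$ of Lemma~\ref{lem:count}. An assignment within distance $m$ of $\cW$ has class sizes $N_a'$ with $\sum_a|N'_a-N_a|\le2m$. There are at most $4^{K+m}$ such size vectors, and each contributes to $\Gamma$ at most
\[
\prod_a\frac{N_a!}{N'_a!}\le\prod_a(N_a/s)^{N_a-N'_a}\le\beta^{2m}.
\]
Hence $\Gamma\le e^{o(m\Delta)}$.

Let $g$ truncate its argument to $[1/(8R),8R]$, where $R=\lceil2/\alpha\rceil$. With the convention $0/0=1$, define
\[
\Lambda_{ww'}=\prod_{\ell:\,\xi_\ell=1}g\Bigl[\bigl\{P^{w'}_\ell(A_\ell)/P^w_\ell(A_\ell)\bigr\}^{1/2}\Bigr],\qquad
W_w=\Bigl(\sum_{w'\in\cW:\,|w'-w|\le2m}\Lambda_{ww'}\Bigr)^{-1}.
\]
Condition (D2) holds with $\tau=2\log(8R)$. To check (D1), let all sums range over the members of $\cW$ within distance $m$ of $z$, and put $y_w=1/\sum_{w'}\Lambda_{ww'}\ge W_w$. Because $\Lambda_{ww'}\Lambda_{w'w}=1$,
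\[
\sum_wy_w=\frac12\sum_{w,w'}(y_w^2\Lambda_{ww'}+y_{w'}^2\Lambda_{w'w})\ge\Bigl(\sum_wy_w\Bigr)^2,
\]
and so $\sum_wy_w\le1$.

Truncation increases $\{q(v)/p(v)\}^{1/2}$ by at most $1/(8R)$, and does so only when $p(v)\le4\{p(v)^{1/2}-q(v)^{1/2}\}^2$. It follows that
\[
\sum_vp(v)\,g[\{q(v)/p(v)\}^{1/2}]\le1-(1-1/R)h^2(p,q).
\]
Averaging also over the mask, we find that $E\Lambda_{ww'}\le\exp\{-(1-2/R)H(P^w,P^{w'})\}$ when $w$ is true. Lemma~\ref{lem:count} now gives $E(1/W_{\bar z})\le e^{o(m\Delta)}$. By Markov's inequality and Lemma~\ref{lem:transfer}, $\pr\{d(\hat z,\bar z)=m\}\le e^{-\{c_1-o(1)\}m\Delta}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:oracle}]
Let $\cW$ be the set of assignments with $N\pi_a/2\le N_a\le2N\pi_a$ for all $a$. Its probability tends to one, so we may replace the law of $\bar z$ by its conditional law $\mu$ on $\cW$. Members of $\cW$ are $2\beta$-balanced, with separation at least $\Delta=\Delta_\pi/2$. Changing one label changes the unconditional prior probability by a factor of at most $\beta^2$, so $\Gamma\le2\beta^{2m}$. Take $R\ge1/\eta$. The oracle can be run on each masked network after discarding further pairs, and we fix a best value of any auxiliary randomness.

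(i) Here $\Delta/\kappa\to\infty$, and \eqref{eq:b0} holds for $m\ge\epsilon N$ with any fixed $\epsilon>0$. Choose $k=o(N)$ such that the oracle $\tilde z$ has $d(\tilde z,\bar z)\le k$ with probability tending to one. Then $W_w=1\{d(\tilde z,w)\le k\}/(K!\,2^NK^k)$ satisfies (D1), and its denominator is $e^{o(N\Delta)}$. Apply Lemma~\ref{lem:transfer} and sum over $m\ge\epsilon N$.

(ii) We first show that eventually $\Delta_\pi\ge(\log N)/100$. Otherwise, along a subsequence, the minimizing classes $a,b$ have $h^2(\theta_{ac},\theta_{bc})\le\beta\Delta_\pi/s\le N^{-1/3}$ for every $c$. Reveal the whole network and the set of nodes with labels in $\{a,b\}$. Reveal also all labels except those of the first $n=\lceil N^{1/8}\rceil$ nodes in that set. Replacing the edge probabilities among these $n$ nodes by $\theta_{ab}$ changes the law by $o(1)$ in total variation, because $n^2N^{-1/3}\to0$.

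There remain $n$ independent tests of $a$ against $b$, with prior probabilities bounded below. With probability tending to one, the revealed class sizes make the Hellinger affinity in each test at least $e^{-4\Delta_\pi}$. The two error probabilities of a test sum to at least half the squared affinity, so each test fails with probability $\Omega(N^{-0.08})$. The probability that all succeed tends to zero, contradicting exactness.

Thus $\Delta/\kappa\to\infty$, and \eqref{eq:b0} holds for all $m\ge1$. Let $W_w$ be $K^{-8\beta m/s}$ times the posterior probability that $d(\bar z,w)=0$, given the masked data. Two members of $\cW$ that define the same partition and lie within distance $m$ of $z$ differ on at most $4\beta m/s$ classes. At most $K^{8\beta m/s}$ permutations move so few labels, which proves (D1). Changing one entry changes any posterior probability by a factor of at most $\beta^2$, which proves (D2).

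Since an exact oracle exists, with probability tending to one the true partition has posterior probability at least $1/2$ under all $R$ masks. On this event $\min_jW_{\bar z}(A,\xi^j)\ge e^{-c_1m\Delta}$ simultaneously for all $m\ge1$. Lemma~\ref{lem:transfer} bounds the remaining probability of error by $\sum_{m\ge1}2\beta^{2m}e^{-c_1m\Delta}\to0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:refit}]
For $\ell\in B^+$, the definition of $f$ gives
\[
f(S_\ell\cup\{\ell\})-f(S_\ell)\le\log\hat q_{S_\ell\cup\{\ell\}}(A_\ell)\le\log r_\ell(A_\ell)+1/|B^0|.
\]
Put $\cD(S)=f(S)-\sum_{\ell\in S}\log P_\ell(A_\ell)\ge0$. For a light block let $Y_B=\cD(B^0)-\cD(B^0\cup B^-)$, and let $Y=\sum_BY_B$. Sum the last display, and round the fitted values of heavy blocks by Lemma~\ref{lem:grid}. Since $L(A;w)\ge\log P(A)+\sum_B\cD(B^0\cup B^-)$, each $z$ has a candidate for which
\begin{equation}\label{eq:lin}
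L(A;z)-L(A;w)\le X+Y+\cO(m\kappa).
\end{equation}
Neither $Y$ nor $U$ depends on $\theta'$. Let $H_B=\sum_{\ell\in B^+}h^2(P_\ell,\theta_B)$, so that $\sum_BH_B\le H$. We claim that, for each fixed $\lambda\ge1$ and all sufficiently small $\delta$,
\begin{equation}\label{eq:mgf}
Ee^{\lambda U}\le\exp\Bigl\{\sum_BH_B+\cO(m\kappa)\Bigr\},\qquad Ee^{\lambda Y}\le e^{\cO(m\kappa)}.
\end{equation}
Given this claim, \eqref{eq:b0} and Markov's inequality show that, with probability at least $1-2e^{-m\Delta}$, all candidates satisfy $\lambda Y\le(b_0+2)m\Delta$ and $\lambda U\le H+(b_0+2)m\Delta$. Since $H\ge c_0m\Delta$, the lemma follows by taking $\lambda$ large and applying \eqref{eq:lin} to the best relabelling of $\hat z$.

To prove the bound for $U$, let $\ell\in B^+$ and $Z_\ell=|S_\ell|h^2(\hat q_{S_\ell},\bar q_{S_\ell})$. Convexity and the triangle inequality give
\[
h^2(r_\ell,\theta_B)\le h^2(\hat q_{S_\ell},\theta_B)+2/|S_\ell|\le2(Z_\ell+H_B+1)/|B^0|.
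\]
By \eqref{eq:hoeff}, $Ee^{Z_\ell}\le3$. When $2\lambda\rho_B\le1$, H\"older's inequality therefore yields
\[
E\exp\Bigl\{\lambda\sum_{\ell\in B^+}h^2(r_\ell,\theta_B)\Bigr\}\le\exp\{2\lambda\rho_B(3+H_B)\}.
\]
The sets $B^0\cup B^+$ are disjoint, so we may multiply these bounds and use \eqref{eq:rho}.

For $Y$, fix $B$ and write $q=\theta_B$, $\hat q=\hat q_{B^0}$, $n=|B^0|$ and $Z=\cD(B^0)=nD(\hat q\,\|\,q)$. We may assume $0<q<1$, since otherwise $Y_B=0$. For $t\in[0,1]$, evaluate the likelihood of $B^0\cup B^-$ at $q_t=(1-t)\hat q+tq$. Concavity gives
\begin{equation}\label{eq:YB}
Y_B\le tZ+\sum_{\ell\in B^-}\log\{q(A_\ell)/q_t(A_\ell)\}.
\end{equation}
Condition on the entries in $B^0$, and distinguish two cases.

Suppose that $\hat q(v)\ge q(v)/2$ for both $v$. On $[0,2]$ we have $x^{1+\lambda}\le1+(1+\lambda)(x-1)+C_\lambda(x^{1/2}-1)^2$ for some $C_\lambda$. Hence $\sum_vq(v)^{1+\lambda}\hat q(v)^{-\lambda}\le1+C_\lambda Z/n$. Taking $t=0$ in \eqref{eq:YB} bounds the conditional mean of $e^{\lambda Y_B}$ by $e^{C_\lambda\rho_BZ}$.

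Suppose instead that $\hat q(v)<q(v)/2$ for one value $v$. Then $nq(v)\le12Z$, because $D\ge2h^2$. Entries with the other value contribute nonpositive terms to \eqref{eq:YB}. Let $y$ count the entries of $B^-$ that equal $v$. If $y=0$, taking $t=0$ gives $Y_B\le0$. If $y\ge1$, taking $t=1/(8\lambda)$ gives $e^{\lambda Y_B}\le e^{Z/8}(8\lambda)^{\lambda y}$. Moreover, the conditional mean of $(8\lambda)^{\lambda y}1\{y\ge1\}$ is at most $\exp\{12(8\lambda)^\lambda\rho_BZ\}-1$.

After enlarging $C_\lambda$, the conditional mean of $e^{\lambda Y_B}$ is in both cases at most
\[
1+e^{Z/8}(e^{C_\lambda\rho_BZ}-1)\le1+4C_\lambda\rho_Be^{Z/2},
\]
provided that $C_\lambda\rho_B\le1/8$. By \eqref{eq:hoeff}, $Ee^{\lambda Y_B}\le1+12C_\lambda\rho_B$. The $Y_B$ are independent, so \eqref{eq:rho} completes the proof of \eqref{eq:mgf}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:transfer}]
Let $t=1-c_1/b_0$. There is a constant $C_1=C_1(t,\tau)$ such that, for any Bernoulli laws $r,q$ and any $u:\{0,1\}\to[0,e^\tau]$ with $\sum_vq(v)u(v)=1$,
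\begin{equation}\label{eq:step}
\sum_vr(v)u(v)^t\le1+C_1h^2(r,q).
\end{equation}
Indeed, put $\psi=u^t-1$ and $y^2=\sum_vq(v)\psi(v)^2$. On $[-1,e^\tau]$, the function $(1+\psi)^{1/t}$ exceeds its tangent at zero by at least a positive multiple of $\psi^2$. Thus $\sum_vq(v)\psi(v)\le-c'y^2$ for some $c'=c'(t,\tau)>0$. Writing $r-q=(r^{1/2}-q^{1/2})^2+2q^{1/2}(r^{1/2}-q^{1/2})$ gives
\[
\sum_vr(v)\psi(v)\le-c'y^2+2e^\tau h^2(r,q)+2^{3/2}h(r,q)y\le(2e^\tau+2/c')h^2(r,q).
\]

For a true assignment $w$, a candidate and a fixed mask, define
\[
T(\xi)=\sum_{\xi_\ell=1}X_\ell+\sum_{\xi_\ell=0}\{X_\ell/2+h^2(P_\ell,r_\ell)\}-C_1U+t\log W_w(A,\xi).
\]
We claim that
\begin{equation}\label{eq:T}
Ee^{T(\xi)}\le\{E_QW_w(A,\xi)\}^t ,
\end{equation}
where $E_Q$ refers to independent entries with probabilities $Q_\ell$. Let $F_\ell$ be obtained from $W_w$ by integrating out the entries after $\ell$ under $Q$, and write $W_w=E_Q(W_w)\prod_\ell F_\ell/F_{\ell-1}$. This expresses $e^{T(\xi)}/(E_QW_w)^t$ as a product with one factor for each pair. If $\xi_\ell=0$, then $F_\ell=F_{\ell-1}$, and the factor has conditional mean at most one by \eqref{eq:half}. If $\xi_\ell=1$, the same follows from \eqref{eq:step} with $u=F_\ell/F_{\ell-1}$, which is at most $e^\tau$ by (D2). This proves \eqref{eq:T}.

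If $m/N$ is bounded below, we may take $\delta\le m/N$. All labels are then heavy and $r=Q$, so \eqref{eq:T} follows from independence and Jensen's inequality, without (D2).

Apply Lemma~\ref{lem:refit} with $\gamma=1/\{6R(2+C_1)\}$. Each pair is hidden by exactly one mask, and $H(P,r)\ge H/2-U$. If \eqref{eq:good} holds and $\min_jW_w(A,\xi^j)\ge e^{-c_1m\Delta}$, then
\[
\frac1R\sum_{j=1}^RT(\xi^j)\ge-\gamma H+\frac{H/2-U}{R}-C_1U-c_1m\Delta\ge\frac H{3R}-c_1m\Delta\ge\frac H{6R}+3c_1m\Delta .
\]
Some mask attains at least this average. By \eqref{eq:T}, the probability in the lemma is therefore at most
\begin{equation}\label{eq:sum}
2e^{-m\Delta}+Re^{-3c_1m\Delta}\max_\xi\sum_w\mu(w)\sum_{(z,\theta')}e^{-H/(6R)}(E_QW_w)^t ,
\end{equation}
where the inner sum is over the candidates for $w$.

Define the \emph{signature} $\sigma$ of $(w,z)$ to be the set $J$ together with the counts $|w^{-1}(b)\cap z^{-1}(a)|$ for $a\in J$ and $1\le b\le K$. There are $K|J|=\cO(m\kappa)$ counts, with total at most $m+\beta s|J|=\cO(m)$. Hence there are $e^{\cO(m\kappa)}$ signatures. The signature determines the set of permitted $\theta'$.

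For each light label $b$, select $\lceil s/(2\beta)\rceil$ nodes with $w_i=z_i=b$. Keep only those terms of $H$ whose pair joins a node with heavy $z$-label to another such node or to a selected node. Their sum $H_\sigma(\theta')\le H$ depends only on $\sigma$ and $\theta'$. Each heavy block retains $\Omega(n_B)$ terms, so Lemma~\ref{lem:grid} gives
\[
\sum_\sigma\sum_{\theta'}e^{-H_\sigma(\theta')/(6R)}\le e^{\cO(m\kappa)}.
\]
For $y\ge0$ we have $y^t\le e^{c_1m\Delta}(e^{-b_0m\Delta}+y)$. Once $z$ and $\theta'$ are fixed, $Q$ does not depend on $w$. Thus \eqref{eq:b0} and (D1) give, for each $\theta'$,
\[
\sum_z\ \sum_{w:|w-z|=m}\mu(w)\bigl(e^{-b_0m\Delta}+E_QW_w\bigr)\le1+\Gamma .
\]
Consequently \eqref{eq:sum} is at most $2e^{-m\Delta}+2R\Gamma e^{-2c_1m\Delta+\cO(m\kappa)}$, which is at most $\Gamma e^{-c_1m\Delta}$ when $\Delta/\kappa$ is large.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
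Call the sets $\{i:w_i=a,\,w'_i=b\}$ \emph{cells}. A node is \emph{stray} if its cell has $a\ne b$ and contains at most $\alpha s/\beta$ nodes. Let $u_a$ and $u'_a$ count the stray nodes with $w_i=a$ and with $w'_i=a$. Put $x_a=u_a/N_a$, $x'_a=u'_a/N_a$ and $u=\sum_au_a\le\min(2m,N)$.

We first bound the Hellinger sum from below. Let $V$ be the $N\times N$ array with entries $(\theta_{w_iw_j}^{1/2},(1-\theta_{w_iw_j})^{1/2})\in\mathbb R^2$, including the diagonal. Let $\Pi$ be the orthogonal projection that averages within the classes of $w$. Define $V'$ and $\Pi'$ similarly from $w'$. Since $V=V\Pi$ and $V'=\Pi'V'$, we have the orthogonal decomposition
\[
V-V'=(I-\Pi')V-V'(I-\Pi)+\Pi'(V-V')\Pi .
\]
At most $2m$ diagonal entries differ, so in Frobenius norm,
\[
4H(P^w,P^{w'})+4m\ge\|V-V'\|^2\ge\|(I-\Pi')V\|^2+\|V'(I-\Pi)\|^2 .
\]
Class $a$ of $w'$ contributes to $\|(I-\Pi')V\|^2$ the sum of $\|V_i-V_j\|^2/(2N_a)$ over its ordered pairs of rows. At least $2u'_aN_a-(u'_a)^2-\alpha u'_aN_a$ of these pairs have $w_i\ne w_j$, and for those $\|V_i-V_j\|^2\ge2\Delta$. The same argument applies to the columns of $V'$, because $w'$ has the same class sizes as $w$. Hence
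\begin{equation}\label{eq:gini}
H(P^w,P^{w'})\ge\frac\Delta4\sum_a\{u_a(2-\alpha-x_a)+u'_a(2-\alpha-x'_a)\}-m .
\end{equation}

Next we count assignments. The nodes that change label but are not stray occupy at most $2\beta m/(\alpha s)$ cells, each of which can be specified in at most $K^22^{\beta s}$ ways. This gives $\exp\{\cO(m+ms^{-1}\log K)\}$ choices. There are at most $4^{K+2m}$ choices of $(u_a)$ and $(u'_a)$. Given these, the number of choices of stray nodes and their new labels is at most
\[
\prod_a\binom{N_a}{u_a}\cdot\frac{u!}{\prod_au'_a!}\le(e\beta)^u\prod_a\Bigl\{\frac{(u/s)^{1/2}}{x_a}\Bigr\}^{u_a}\Bigl\{\frac{(u/s)^{1/2}}{x'_a}\Bigr\}^{u'_a},
\]
where factors with zero exponent equal one. By \eqref{eq:gini} and symmetry, it remains to show that
\[
\sum_{a:\,u_a>0}u_a\Bigl\{\log\frac{(u/s)^{1/2}}{x_a}-\frac{(1-\alpha)\Delta}4(2-\alpha-x_a)\Bigr\}\le\cO(m).
\]
If $x_a\ge\alpha$, the expression in braces is at most
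\[
\log(1/\alpha)+\tfrac12\log K-(1-\alpha)^2\Delta/4\le\log(1/\alpha),
\]
since $(1-\alpha)^2(2+\epsilon)\ge2$. If $x_a<\alpha$, it is at most $\log(y/x_a)\le y/x_a$, where $y=(u/s)^{1/2}e^{-(1-\epsilon)\Delta/2}$. These latter terms sum to at most $Ny=\{uNKe^{-(1-\epsilon)\Delta}\}^{1/2}\le2m$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:lower}}

\begin{proof}[Proof of parts \emph{(i)} and \emph{(iv)}]
Fix class sizes, each $\lfloor s\rfloor$ or $\lceil s\rceil$, and draw $\bar z$ uniformly from the $K^{\{1-o(1)\}N}$ assignments with these sizes. At most $K!\,2^NK^{\gamma N}$ of them lie within distance $d\le\gamma N$ of any estimate. Suppose that the law of $A$ given $\bar z$ always has divergence at most $\Xi$ from a fixed law. Fano's inequality then gives
\begin{equation}\label{eq:fano}
\pr\{d(\tilde z,\bar z)\le\gamma N\}\le\frac{\Xi+\log2}{\{1-\gamma-o(1)\}N\log K}.
\end{equation}

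For (i), use the planted colouring model, in which $\theta_{aa}=0$ and $\theta_{ab}=q$ for $a\ne b$. Take $q=(2-\epsilon/2)(\log K)/s\to0$. Since $h^2(0,q)\ge q/2$, the separation is at least $\lfloor s\rfloor q$, which eventually exceeds $\Delta$. Comparison with independent $\operatorname{Bernoulli}(q)$ entries gives
\[
\Xi=-\sum_a\binom{N_a}2\log(1-q)=\{1-\epsilon/4+o(1)\}N\log K .
\]
With $\gamma=\epsilon/8$, the bound \eqref{eq:fano} stays away from one.

For (iv), draw the entries $\theta_{ab}=1/2\pm\zeta$, $a\le b$, with independent uniform signs, where $\zeta^2=3\Delta/N\to0$. With probability tending to one, any two rows differ in at least $K/4$ places. The separation is then at least $K\lfloor s\rfloor\zeta^2/2\ge\Delta$. After averaging over its sign, a block of $n\le2s^2$ pairs has divergence from independent $\operatorname{Bernoulli}(1/2)$ entries at most
\[
\log(1+\chi^2)=\log\frac{(1+4\zeta^2)^n+(1-4\zeta^2)^n}2\le8n^2\zeta^4 .
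\]
Thus $\Xi\le288s^2\Delta^2\le288c^2N\log K$. Take $\gamma=1/4$ in \eqref{eq:fano} and $c$ small.
\end{proof}

\begin{proof}[Proof of part \emph{(ii)}]
Use planted colouring with $q=(1+\epsilon/2)\Delta/s$; here $q\to0$, because $m\ge1$ forces $\Delta\le2\log N$. Fix the labels of $\lceil s/2\rceil$ nodes in each class, and give the remaining \emph{free} nodes independent uniform labels. With probability tending to one, all class sizes are $\{1+o(1)\}s$ uniformly, and the model lies in $\cM(\Delta)$. Call such assignments regular.

Relabel $\tilde z$ to agree best with the fixed nodes, and call the result $z^\dagger$. Both $z^\dagger$ and the optimal relabelling make at most $d=d(\tilde z,\bar z)$ errors on these nodes. The two relabellings therefore differ on at most $4d/s$ labels, and $|z^\dagger-\bar z|\le9d$ for regular $\bar z$.

Call a free node \emph{ambiguous} if it has no neighbour in some class other than its own. Given a regular assignment, this event has probability
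\[
1-\prod_{b\ne\bar z_i}\{1-(1-q)^{N_b}\}=Ke^{-\{1+\epsilon/2+o(1)\}\Delta}.
\]
The events for $i$ and $j$ are decreasing, and independent given $A_{ij}$. Their joint probability is thus at most $(1-q)^{-2}$ times the product of their probabilities. By Chebyshev's inequality, at least $m'=me^{\epsilon\Delta/3}$ nodes are ambiguous with probability tending to one.

Let $\mathcal S$ be the set of outcomes $(\bar z,A)$ that are regular, have at least $m'$ ambiguous nodes, and satisfy $|z^\dagger-\bar z|\le9m$. From each such outcome, choose an ambiguous node on which $z^\dagger$ is correct, and move it to another class in which it has no neighbour, leaving $A$ unchanged. There are at least $m'-9m$ such moves. A move from $a$ to $b$ multiplies the joint probability by $(1-q)^{N_a-1-N_b}=e^{o(\Delta)}$. Each resulting outcome arises from at most $9m+1$ moves, since a move is reversed by restoring one label to its value under $z^\dagger$. Hence
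\[
\pr(\mathcal S)\le e^{o(\Delta)}\frac{9m+1}{m'-9m}\to0,
\]
and $\pr\{d(\tilde z,\bar z)\ge m\}\to1$ under this prior.
\end{proof}

\begin{proof}[Proof of part \emph{(iii)}]
Let $\gamma$ be a small absolute constant, and take class sizes $\lfloor s\rfloor$ or $\lceil s\rceil$. Call the first $\lceil\gamma K\rceil$ classes dense and the others sparse. Put $\theta_{ab}=1/2$ if both classes are dense. Choose the other entries from $\{0,q\}$, where $q=\gamma^2/s^2$, so that any two rows differ in at least $K/4$ sparse columns; a random symmetric choice succeeds for large $K$. The separation is at least $K\lfloor s\rfloor q/8\ge\gamma^2K^2/(9N)$.

Let $z^*$ put all nodes of sparse classes in one class and spread the remaining nodes over $K-1$ nonempty classes. Fitting the value $q$ on blocks that involve the first class gives
\[
L(A;z^*)-\log P(A)\ge\sum_B2|B|(\hat q_B-1/2)^2-qN^2,
\]
where the sum is over the $\binom{K-1}2$ blocks between distinct remaining classes. Its terms are independent, with mean $1/2$ and bounded variance, and $qN^2=\gamma^2K^2$. With probability tending to one, the right-hand side exceeds $K^2/5$.

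Now let $|z-\bar z|\le\gamma^2N$. Call a label clean if it is sparse and its classes under $z$ and $\bar z$ differ in at most $\gamma s$ nodes. All but $4\gamma K$ labels are clean. For every block $B$ of $z$, Lemma~\ref{lem:grid} gives $Ee^{\cD(B)/2}\le9e^3$, where again $\cD(B)=f(B)-\sum_{\ell\in B}\log P_\ell(A_\ell)$.

A block between distinct clean labels has $n\in[s^2/2,2s^2]$ pairs. Of these, $k\le\gamma^2s^2$ have probability $1/2$, and the rest have probability at most $q$. If these two groups contain $y_1$ and $y_0$ edges, then
\[
e^{f(B)}\le\{(y_0+y_1)/n\}^{y_0+y_1}\le(2y_0/n)^{y_0}(2y_1/n)^{y_1}.
\]
Using $\binom ny\le(en/y)^y$, and the Cauchy--Schwarz inequality in the sum over $y_1$, we obtain
\begin{align*}
Ee^{\cD(B)/2}&\le\sum_{y_0}\binom n{y_0}\Bigl(\frac{2qy_0}n\Bigr)^{y_0/2}\Bigl\{\sum_{y_1}\binom k{y_1}\Bigl(\frac{2y_1}n\Bigr)^{y_1}\Bigr\}^{1/2}\\
&\le(1-2e\gamma)^{-1}(1-4e\gamma^2)^{-1/2}.
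\end{align*}
Multiplying over blocks gives $E\exp[\{L(A;z)-\log P(A)\}/2]\le e^{C'\gamma K^2}$ for an absolute constant $C'$. Choose $\gamma<1/(20C')$. Since $N\log K=o(K^2)$, a union bound shows that, with probability tending to one, every such $z$ has $L(A;z)-\log P(A)<K^2/5$. None of these assignments or their relabellings can then be a maximizer, and the claim follows for $c\le\gamma^2/9$.
\end{proof}

\section*{References}
{\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}\setlength{\parsep}{1pt}}
\item Abbe, E., Bandeira, A. S. \& Hall, G. (2016). Exact recovery in the stochastic block model. \emph{IEEE Trans. Inform. Theory} \textbf{62}, 471--487.
\item Abbe, E. \& Sandon, C. (2015). Community detection in general stochastic block models: fundamental limits and efficient recovery algorithms. arXiv:1503.00609.
\item Banks, J., Moore, C., Neeman, J. \& Netrapalli, P. (2016). Information-theoretic thresholds for community detection in sparse networks. arXiv:1607.01760.
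\item Barron, A. R. \& Cover, T. M. (1991). Minimum complexity density estimation. \emph{IEEE Trans. Inform. Theory} \textbf{37}, 1034--1054.
\item Bickel, P. J. \& Chen, A. (2009). A nonparametric view of network models and Newman--Girvan and other modularities. \emph{Proc. Nat. Acad. Sci.} \textbf{106}, 21068--21073.
\item Cerqueira, A. \& Leonardi, F. (2023). Optimal recovery by maximum and integrated conditional likelihood in the general stochastic block model. arXiv:2311.10153.
\item Chen, Y. \& Xu, J. (2016). Statistical-computational tradeoffs in planted problems and submatrix localization with a growing number of clusters and submatrices. \emph{J. Mach. Learn. Res.} \textbf{17}. arXiv:1402.1267.
\item Chin, B., Mossel, E., Sohn, Y. \& Wein, A. S. (2025). Stochastic block models with many communities and the Kesten--Stigum bound. arXiv:2503.03047.
\item Choi, D. S., Wolfe, P. J. \& Airoldi, E. M. (2012). Stochastic blockmodels with a growing number of classes. \emph{Biometrika} \textbf{99}, 273--284. arXiv:1011.4644.
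\item Csisz\'ar, I. \& K\"orner, J. (1981). \emph{Information Theory: Coding Theorems for Discrete Memoryless Systems}. New York: Academic Press.
\item Even, B., Giraud, C. \& Verzelen, N. (2024). Computation-information gap in high-dimensional clustering. \emph{Proc. 37th Conf. Learning Theory}.
\item Feder, M. \& Lapidoth, A. (1998). Universal decoding for channels with memory. \emph{IEEE Trans. Inform. Theory} \textbf{44}, 1726--1745.
\item Gao, C., Lu, Y. \& Zhou, H. H. (2015). Rate-optimal graphon estimation. \emph{Ann. Statist.} \textbf{43}, 2624--2652.
\item Gao, C., Ma, Z., Zhang, A. Y. \& Zhou, H. H. (2017). Achieving optimal misclassification proportion in stochastic block models. \emph{J. Mach. Learn. Res.} \textbf{18}. arXiv:1505.03772.
\item Gaucher, S. \& Klopp, O. (2021). Maximum likelihood estimation of sparse networks with missing observations. \emph{J. Statist. Plan. Infer.} \textbf{215}. arXiv:1902.10605.
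\item Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. \emph{J. Am. Statist. Assoc.} \textbf{58}, 13--30.
\item Holland, P. W., Laskey, K. B. \& Leinhardt, S. (1983). Stochastic blockmodels: first steps. \emph{Social Networks} \textbf{5}, 109--137.
\item Huber, P. J. (1965). A robust version of the probability ratio test. \emph{Ann. Math. Statist.} \textbf{36}, 1753--1758.
\item Liu, B., Wang, J. \& Yue, M.-C. (2026). Optimal community recovery by spectrally initialized variational EM in general stochastic block models. arXiv:2610.04376.
\item Mossel, E., Neeman, J. \& Sly, A. (2016). Consistency thresholds for the planted bisection model. \emph{Electron. J. Probab.} \textbf{21}.
\item Rohe, K., Qin, T. \& Fan, H. (2014). The highest dimensional stochastic blockmodel with a regularized estimator. \emph{Statist. Sinica} \textbf{24}, 1771--1786.
\item Zhang, A. Y. \& Zhou, H. H. (2016). Minimax rates of community detection in stochastic block models. \emph{Ann. Statist.} \textbf{44}, 2252--2280.
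\item Zhou, Z. (2026). Rate-optimal spectral likelihood-ratio clustering in stochastic block models. arXiv:2610.40531.
\end{list}}

\end{document}
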